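\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\supn}{\mathop{\mathrm{sup}^+}}

\begin{document}
\title{Sharp maximal estimates for quantum Schr\"odinger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the critical exponent in Carleson's convergence problem for the Schr\"odinger equation with values in a semifinite von Neumann algebra. It is $1/4$ on the line and $1/2$ in every dimension $n\ge2$, in contrast with the scalar exponent $n/(2(n+1))$. For $n\le 2$ convergence holds at the critical exponent itself. We also show that for $p>\min\{4,2+4/n\}$ the noncommutative maximal function is bounded on $L_p$ at exactly the regularity needed for one fixed time, and we find the critical regularity for $1<p\le2$ and $n\geq 2$. The endpoint estimate rests on a maximal form of the Hilbert module BMO method of Fan, Hong and Wang. It applies to quantum Euclidean spaces, matrix algebras and group von Neumann algebras.
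\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The free Schr\"odinger equation on $\R^n$ with initial value $f$ is solved by $u(t)=e^{it\Delta}f$. Carleson \cite{C} asked how large $s$ must be in order that $u(t)\to f$ almost everywhere, as $t\to0$, for all $f\in H^s(\R^n)$. On the line the answer is $s\ge1/4$ \cite{C,DK}. For $n\ge2$, Sj\"olin \cite{S} and Vega \cite{V} showed that $s>1/2$ suffices. The critical exponent is now known to be $n/(2(n+1))$, by Bourgain's example \cite{B} and the theorems of Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}.

A companion problem concerns $L_p$ data, $1<p<\infty$. For fixed $t\ne0$, Miyachi \cite{Mi} proved that $e^{it\Delta}(1-\Delta)^{-\sigma}$ is bounded on $L_p(\R^n)$ exactly when
$$\sigma\ge\sigma_p:=n\Big|\frac12-\frac1p\Big|.$$
Rogers and Seeger \cite{RS} showed that for $p>2+4/(n+1)$ the supremum over $|t|\le1$ costs no further derivatives.

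Fan, Hong and Wang \cite{FHW} extended the fixed-time estimate to semifinite von Neumann algebras. They name the noncommutative Schr\"odinger maximal inequality as a subject for later study, without treating it. Noncommutative maximal inequalities are available for martingales \cite{J}, Markov semigroups \cite{JX}, averages over balls \cite{Me} and singular convolution operators \cite{HWWX}. These results do not cover the Schr\"odinger group, and we are not aware of an earlier determination of its critical exponents.

The basic difficulty is that a family of operators has no largest member, so there is no time $t(x)$ at which the supremum is attained. We shall see that this changes the answer to Carleson's question.

\subsection{Main results}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\N=L_\infty(\R^n)\bar\otimes\M$ with trace $\varphi=\int\otimes\,\tau$. The maximal norm of a family $(x_t)$ in $L_p(\N)$ is
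$$\Big\|\supn_t x_t\Big\|_p=\inf\Big\{\|a\|_{2p}\,\sup_t\|y_t\|_\infty\,\|b\|_{2p}:\ x_t=ay_tb\Big\}.$$
We say that $x_t\to x$ \emph{bilaterally almost uniformly} (b.a.u.) on a bounded set $E\subset\R^n$ if there are projections $e\in L_\infty(E)\bar\otimes\M$, with $\varphi(1_E-e)$ arbitrarily small, such that $\|e(x_t-x)e\|_\infty\to0$. This is the usual substitute, in Egorov's form, for convergence almost everywhere. Write $H^s=H^s(\R^n;L_2(\M))$ and
$$\kappa=\min\{n/2,1\},\qquad p_n=2+4\kappa/n=\min\{4,2+4/n\}.$$

The method of \cite{FHW} needs neither Hardy spaces nor sharp maximal functions. Each dyadic piece of the propagator is confined to the ball that it can reach. There it is estimated in a Hilbert module over $\M$, whose coefficients commute with the propagator, at the price of a volume factor. The resulting averages decay geometrically on balls larger than the wavelength. This gives an $L_\infty\to BMO$ bound, which is then interpolated with $L_2$. Having no BMO space for maximal norms at our disposal, we carry out this scheme on the predual side, in three steps.

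\smallskip
\noindent{\bf Step 1:} Replace the choice of a time by a left and a right operator weight, and prove $L_2$ estimates for the resulting bimodule.

This is done in Section \ref{sec:bimodule}. It already gives the positive half of Carleson's problem.

\smallskip
\noindent{\bf Step 2:} Prove a BMO-type estimate for one frequency.

We localize as in \cite{FHW} and pull the averaged weights through the propagator. There is a geometric gain as soon as one weight is constant on cubes larger than the wavelength.

\smallskip
\noindent{\bf Step 3:} Sum over the frequencies without loss.

Here a decomposition of positive dyadic martingales takes the place of the high-cancellation BMO space of \cite{FHW} and its interpolation.

\smallskip
The lower bounds have a different origin. In the unit distance problem, Lenz used two orthogonal circles to produce a complete bipartite graph of unit distances (see \cite{E}). Two orthogonal parabolas play the same role for the paraboloid. They yield a matrix-valued solution of rank one whose values at many different times have orthogonal supports.

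\begin{theorem}\label{thm:carleson}
Let $s_n=\kappa/2=\min\{n/4,1/2\}$.

{\rm (i)} Suppose that $s>s_n$, or that $n\le2$ and $s=s_n$. For every $\M$, every unit cube $Q$ and every $f\in H^s$,
\begin{equation}\label{eq:local}
\Big\|\supn_{|t|\le1}1_Q\,e^{it\Delta}f\Big\|_2\le C_{n,s}\|f\|_{H^s}.
\end{equation}
Moreover $e^{it\Delta}f\to f$ b.a.u.\ on every bounded set as $t\to0$.

{\rm (ii)} Suppose that $0\le s<s_n$ and that $\M$ is a ${\rm II}_1$ factor. Let $B$ be the unit ball. There are $f\in H^s$ and $c>0$ such that
$$\limsup_{t\to0}\|e\,(e^{it\Delta}f)\,e\|_\infty=\infty$$
for every projection $e\in L_\infty(B)\bar\otimes\M$ with $\varphi(1_B-e)\le c$. In particular, both conclusions of {\rm (i)} fail.
\end{theorem}

\begin{theorem}\label{thm:Lp}
Consider the inequality
\begin{equation}\label{eq:global}
\Big\|\supn_{|t|\le T}e^{it\Delta}(1-\Delta)^{-\sigma}f\Big\|_p\le C(1+T)^{\sigma}\|f\|_p,\qquad T>0,\ f\in L_p(\N),
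\end{equation}
with $C$ independent of $T$ and $\M$.

{\rm (i)} If $p_n<p<\infty$, it holds if and only if $\sigma\ge\sigma_p$.

{\rm (ii)} If $n\ge2$ and $1<p\le2$, it holds for $\sigma>\sigma_p+1-\frac1p$. For $\sigma<\sigma_p+1-\frac1p$ it fails in every ${\rm II}_1$ factor, even with $T=1$.
\end{theorem}

\begin{remark}
For $n\ge2$, the exponent of Sj\"olin and Vega is therefore the critical one for operator-valued data, and the theorems of \cite{DGL,DZ} do not extend to this setting.

We leave open the case $s=1/2$, $n\ge3$ of Theorem \ref{thm:carleson}. In Theorem \ref{thm:Lp} we leave open the borderline of (ii) and the range $2<p\le p_n$. The range in (i) equals the scalar range of \cite{RS} for $n=1$ and is smaller for $n\ge2$. For $n\ge 2$ it cannot be extended below $2+2/n$; see Section \ref{sec:smallp}.
\end{remark}

\subsection{Applications}
Theorem \ref{thm:Lp}(i) transfers to every trace-preserving action of $\R^n$. In the following three models of \cite{FHW}, the fixed-time estimate thus becomes a maximal estimate, with the same regularity and the same growth in time.

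\smallskip
\noindent{\bf Example A. Quantum Euclidean spaces} of dimension $n$, for $p>p_n$.

\smallskip
\noindent{\bf Example B. Matrix algebras}, with generator $e_{mk}\mapsto|m-k|^2e_{mk}$, for $p>4$.

\smallskip
\noindent{\bf Example C. Group von Neumann algebras} with an $n$-dimensional cocycle, for $p>p_n$.

\subsection{Notation and structure of the paper}
Constants implicit in $\lesssim$ and $\simeq$ never depend on $\M$. We put $q=p/(p-1)$ and $\langle f,g\rangle=\varphi(fg^*)$. The symbol of $e^{it\Delta}$ is $e^{-it|\xi|^2}$. Section \ref{sec:prelim} develops the tools, Sections \ref{sec:carleson} and \ref{sec:Lp} prove the two theorems, and Section \ref{sec:appl} treats the examples.

\section{Maximal norms and bimodule estimates}\label{sec:prelim}

\subsection{Noncommutative maximal norms}
We use the following facts from \cite{J} and \cite[Section 2]{JX}. The spaces defined by the maximal norms, $1\le p\le\infty$, form a complex interpolation scale. For $1<p<\infty$,
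\begin{equation}\label{eq:dual}
\Big\|\supn_tx_t\Big\|_p\simeq\sup\Big\{\Big|\sum_t\langle x_t,g_t\rangle\Big|:\ g_t\ge0,\ \Big\|\sum_tg_t\Big\|_q\le1\Big\},
\end{equation}
where only finitely many $g_t$ are nonzero. The Cauchy--Schwarz and H\"older inequalities give
\begin{equation}\label{eq:holder}
\Big|\sum_t\langle x_t,a_tb_t\rangle\Big|\le\Big\|\supn_tx_t\Big\|_p\Big\|\sum_ta_ta_t^*\Big\|_q^{1/2}\Big\|\sum_tb_t^*b_t\Big\|_q^{1/2}.
\end{equation}
If scalar kernels satisfy $|k_t|\le k^*$, then
\begin{equation}\label{eq:dom}
\Big\|\supn_tk_t*f\Big\|_p\lesssim\|k^*\|_1\|f\|_p,\qquad1\le p\le\infty.
\end{equation}
Indeed, for $f\ge0$ the real and imaginary parts of $k_t*f$ lie between $-k^**f$ and $k^**f$.

In proving upper bounds we may assume, by density, that $f$ has compact spectrum. We may also take the $g_t$ in \eqref{eq:dual} to be compactly supported simple functions with values in $e\M e$, where $\tau(e)<\infty$. Replacing $f$ by $efe$, we then assume that \emph{$\tau$ is finite}.

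\subsection{Bimodule $L_2$ estimates}\label{sec:bimodule}
Fix a real radial $\psi\in C_c^\infty$, supported in $1/2\le|\xi|\le2$, with $\sum_{k\in\mathbb Z}\psi(2^{-k}\xi)^2=1$ for $\xi\neq0$. Let $\Psi_k$ be the multiplier with symbol $\psi(2^{-k}\xi)$. For $|t|\le1$, the low frequency part $1-\sum_{k\ge1}\Psi_k^2$ of each of our operators is controlled by \eqref{eq:dom}, and we shall disregard it.

Put $T_t=e^{it\Delta}\Psi_0$, and let $K(x,t)$ be the convolution kernel of $e^{it\Delta}\Psi_0^2$. With $z=(x,t)$, stationary phase gives, for every $N$,
\begin{equation}\label{eq:kernel}
\begin{aligned}
|K(z)|&\lesssim(1+|z|)^{-n/2},\\
|K(z)|&\lesssim_N(1+|z|)^{-N}\quad\text{unless }|t|/2\le|x|\le8|t|.
\end{aligned}
\end{equation}
The kernel of $T_t$ obeys the same bounds. Below, $Q$ and $Q'$ denote dyadic unit cubes and $\mathcal T$ is a finite set of times.

\begin{definition}
Let $A=(A_Q)$ and $B=(B_Q)$ be finitely supported families in $\M$. A family $g=(g_t)_{t\in\mathcal T}$ is \emph{of type $(A,B)$} if
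$$g_t(x)=A_Q\,v_t(x)\,w_t(x)\,B_Q\qquad(x\in Q),$$
where $v_t,w_t$ are simple $\M$-valued functions with
$$\frac1{|Q|}\int_Q\sum_tv_tv_t^*\le1,\qquad\frac1{|Q|}\int_Q\sum_tw_t^*w_t\le1.$$
We then write $[g]=(\sum_Q\|A_Q\|_4^2\|B_Q\|_4^2)^{1/2}$. With dyadic cubes of side $2^{-k}$ in place of unit cubes, we speak of type $(A,B)$ \emph{at scale $2^{-k}$}.
\end{definition}

For a bounded continuous function $H$ on $\R^{n+1}$, define
$$H(g,\tilde g)=\sum_{t,t'\in\mathcal T}\iint H(x-y,t-t')\,\tau\big(g_{t'}(y)\tilde g_t(x)^*\big)\,dy\,dx.$$
Thus $\|\sum_tT_t^*g_t\|_2^2=K(g,g)$. Let $H^*(Q,Q')$ be the supremum of $|H(x-y,t-t')|$ over $x\in Q$, $y\in Q'$ and $t,t'\in\mathcal T$.

\begin{lemma}\label{lem:form}
If $g$ and $\tilde g$ are of types $(A,B)$ and $(\tilde A,\tilde B)$, then
$$|H(g,\tilde g)|\le\sum_{Q,Q'}H^*(Q,Q')\,\|\tilde A_Q^*A_{Q'}\|_2\,\|B_{Q'}\tilde B_Q^*\|_2.$$
In particular, if the row and column sums of $H^*$ are at most $M$, then $|H(g,\tilde g)|\le M[g][\tilde g]$.
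\end{lemma}

\begin{proof}
For $x\in Q$ and $y\in Q'$, put $X=\tilde A_Q^*A_{Q'}$ and $Y=B_{Q'}\tilde B_Q^*$. Then
$$\tau\big(g_{t'}(y)\tilde g_t(x)^*\big)=\tau\big(\tilde v_t(x)^*Xv_{t'}(y)\cdot w_{t'}(y)Y\tilde w_t(x)^*\big).$$
The conditions on $v$ and $\tilde v$ give
$$\sum_{t,t'}\int_Q\int_{Q'}\|\tilde v_t(x)^*Xv_{t'}(y)\|_2^2\,dy\,dx\le\|X\|_2^2,$$
and likewise for $Y$. The first assertion follows by Cauchy--Schwarz. The second follows from H\"older's inequality and Schur's test.
\end{proof}

As in Tomas's argument \cite{T}, write $K=\sum_{m\ge0}K^m$ with $K^m=K\chi_m$. Here $(\chi_m)$ is a smooth dyadic partition of unity on $\R^{n+1}$, supported in $|z|\le2$ for $m=0$ and in $2^{m-1}\le|z|\le2^{m+1}$ for $m\ge1$. By \eqref{eq:kernel},
\begin{equation}\label{eq:Km}
(K^m)^*(Q,Q')\lesssim2^{-mn/2}\,1_{\{{\rm dist}(Q,Q')\le2^{m+1}\}}.
\end{equation}

\begin{lemma}\label{lem:Km}
We have $|K^m(g,\tilde g)|\lesssim2^{\kappa m}[g][\tilde g]$.
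\end{lemma}

\begin{proof}
Lemma \ref{lem:form} and \eqref{eq:Km} give the constant $2^{mn/2}$. It remains to obtain the constant $2^m$.

The Fourier transform of $K$ is a compactly supported measure on a paraboloid, and it gives mass $O(r^n)$ to balls of radius $r$. Convolving with $\widehat{\chi_m}$, we get
$$|\widehat{K^m}(\zeta)|\lesssim2^m\widehat G(\zeta),\qquad\text{where }\ \widehat G(\zeta)=(1+|\zeta|^2)^{-n-1}.$$
Regard $g$ and $\tilde g$ as $L_2(\M)$-valued finite measures on $\R^{n+1}$. Fourier inversion and Cauchy--Schwarz yield
$$|K^m(g,\tilde g)|\lesssim2^mG(g,g)^{1/2}G(\tilde g,\tilde g)^{1/2}.$$
Since $G$ is bounded and rapidly decreasing, Lemma \ref{lem:form} gives $G(g,g)\lesssim[g]^2$, and similarly for $\tilde g$.
\end{proof}

\begin{lemma}\label{lem:L2}
Let $R\ge1$, $g_t\ge0$ and $h=\sum_tg_t$. Suppose that either $\mathcal T$ or the support of $h$ has diameter $O(R)$. Then
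$$\Big\|\sum_tT_t^*g_t\Big\|_2\lesssim R^{\kappa/2}\|h\|_2.$$
\end{lemma}

\begin{proof}
On the cubes meeting the support of $h$, put $W_Q=\eta+\int_Qh$ with $\eta>0$. Taking $v_t=w_t^*=W_Q^{-1/2}g_t^{1/2}$ shows that $g$ is of type $(W^{1/2},W^{1/2})$. As $\eta\to0$, the quantity $[g]^2$ tends to $\sum_Q\|\int_Qh\|_2^2\le\|h\|_2^2$.

For $2^m\le CR$ we apply Lemma \ref{lem:Km}, and these terms add up to $O(R^\kappa[g]^2)$. If $C$ is large and $2^m>CR$, the second bound in \eqref{eq:kernel} applies to every difference that occurs in $K^m(g,g)$. Lemma \ref{lem:form} then gives $|K^m(g,g)|\lesssim2^{-m}[g]^2$.
\end{proof}

\subsection{Dyadic majorants}
Let $E_j$ be the conditional expectation associated with the dyadic cubes of side $2^{-j}$.

\begin{lemma}\label{lem:major}
Let $1<q<2$ and $\delta>0$. For a positive, compactly supported simple function $h$, put $h_j=E_jh$ and
$$a_0=h_0,\qquad a_j=\big(h_j-(1+\delta)h_{j-1}\big)_+\quad(j\ge1).$$
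Then
$$h_k\le\sum_{j=0}^k(1+\delta)^{k-j}a_j\qquad\text{and}\qquad\sum_{j\ge0}\|a_j\|_q^q\le C_{q,\delta}\|h\|_q^q.$$
\end{lemma}

\begin{proof}
The first claim follows by iterating $h_k\le(1+\delta)h_{k-1}+a_k$.

For the second, restrict to the finitely many unit cubes that meet the support of $h$, so that $\varphi$ is finite. Fix $\lambda>0$ and set
$$Y_j=\lambda+h_j,\qquad X_j=Y_{j-1}^{-1/2}Y_jY_{j-1}^{-1/2},\qquad\omega(x)=x-\log(1+x).$$
Since $E_{j-1}X_j=1$, we have $\varphi(X_j-1)=0$. Multiplicativity of the Fuglede--Kadison determinant \cite{FK} gives $\varphi(\log X_j)=\varphi(\log Y_j)-\varphi(\log Y_{j-1})$. Hence
$$\sum_{j=1}^k\varphi\big(\omega(X_j-1)\big)=\varphi\big(\log(1+h_0/\lambda)\big)-\varphi\big(\log(1+h_k/\lambda)\big)\le\varphi\big(\omega(h_k/\lambda)\big),$$
where the last step uses $\log(1+x)\le x$ and $\varphi(h_0)=\varphi(h_k)$.

If $Z$ is self-adjoint and $S$ is invertible, then $1_{(0,\infty)}(Z)$ and $1_{(0,\infty)}(S^*ZS)$ have the same trace. Indeed, $S$ maps the range of the latter onto a subspace that meets the range of $1_{(-\infty,0]}(Z)$ trivially. This gives one inequality, and the other follows by symmetry. We apply this fact with $S=Y_{j-1}^{-1/2}$ and
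$$Z=Y_j-(1+\delta)Y_{j-1}=h_j-(1+\delta)h_{j-1}-\delta\lambda.$$
As $\omega$ is nonnegative, and increasing on $[0,\infty)$, we obtain
$$\sum_{j=1}^k\varphi\big(1_{(\delta\lambda,\infty)}(a_j)\big)=\sum_{j=1}^k\varphi\big(1_{(1+\delta,\infty)}(X_j)\big)\le\frac{\varphi(\omega(h_k/\lambda))}{\omega(\delta)}.$$
Now integrate against $\lambda^{q-1}d\lambda$. For $1<q<2$ we have $\int_0^\infty\lambda^{q-1}\omega(x/\lambda)\,d\lambda=c_qx^q$ with $c_q<\infty$. Since $\|h_k\|_q\le\|h\|_q$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:carleson}}\label{sec:carleson}

\subsection{Maximal inequality and convergence}
Let $g_t\ge0$ be supported in the given unit cube, and put $h=\sum_tg_t$ and $G_k=\sum_te^{-it\Delta}\Psi_kg_t$. We have
$$\Big|\sum_{k\ge1}\sum_t\langle e^{it\Delta}\Psi_k^2f,g_t\rangle\Big|\le\sum_{k\ge1}\|\Psi_kf\|_2\|G_k\|_2.$$
After rescaling, Lemma \ref{lem:L2} gives $\|G_k\|_2\lesssim2^{ks_n}\|h\|_2$. By \eqref{eq:dual}, this proves \eqref{eq:local} for $s>s_n$.

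If $n\le2$, then $s_n=n/4$ and the classical kernel argument \cite{C,KR} applies. By \eqref{eq:kernel},
$$\sum_{k\ge1}2^{kn/2}|K(2^kx,4^kt)|\lesssim|x|^{-n/2},$$
because the rapid decay fails for only $O(1)$ values of $k$. Since $\tau(g_{t'}(y)g_t(x))\ge0$ and $|x|^{-n/2}$ is locally integrable,
$$\sum_{k\ge1}2^{-kn/2}\|G_k\|_2^2\lesssim\iint|x-y|^{-n/2}\tau\big(h(x)h(y)\big)\,dx\,dy\lesssim\|h\|_2^2.$$
Cauchy--Schwarz in $k$ gives \eqref{eq:local} at $s=n/4$.

It suffices to prove convergence on a unit cube $Q$. Write $f=\sum_if_i$ with $f_i\in\mathcal S(\R^n)\otimes(\M\cap L_2(\M))$ and $\|f_i\|_{H^s}\lesssim4^{-i}$. For each $i$ we have $\|e^{it\Delta}f_i-f_i\|_\infty\to0$.

By \eqref{eq:local}, $1_Qe^{it\Delta}f_i=a_iy_{i,t}b_i$ with $\|y_{i,t}\|_\infty\le1$ and $\|a_i\|_4,\|b_i\|_4\lesssim2^{-i}$. In $L_\infty(Q)\bar\otimes\M$, let $e_i$ be the meet of the spectral projections of $|a_i^*|$ and $|b_i|$ for $[0,2^{-i/2}]$. Then
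$$\varphi(1_Q-e_i)\lesssim4^{-i},\qquad\sup_{|t|\le1}\|e_i(e^{it\Delta}f_i)e_i\|_\infty\le2^{-i}.$$
The projection $e=\bigwedge_{i\ge i_0}e_i$ therefore satisfies $\varphi(1_Q-e)\lesssim4^{-i_0}$ and $\|e(e^{it\Delta}f-f)e\|_\infty\to0$. This proves (i).

\subsection{A matrix-valued solution}
Let $\M$ be a ${\rm II}_1$ factor with $\tau(1)=1$. For each $N$ it contains a unital copy of the $N\times N$ matrices, with matrix units $e_{jk}$. In dimension $n\ge2$, put
$$\zeta_{jk}=\big(\sqrt{j/N},\sqrt{k/N},0,\dots,0\big),\qquad U_l(x)=\frac1N\sum_{j,k=1}^Ne^{i(x\cdot\zeta_{jk}-2\pi l|\zeta_{jk}|^2)}e_{jk}.$$
Thus $U_l$ is the value at time $2\pi l$ of a solution of the Schr\"odinger equation.

\begin{lemma}\label{lem:lenz}
{\rm (a)} Each $U_l(x)$ is a partial isometry with $\tau(U_l^*U_l)=1/N$. Over any $N$ consecutive integers $l$,
$$\sum_lU_lU_l^*=\sum_lU_l^*U_l=1.$$

{\rm (b)} For each Schwartz function $\phi$ there is $C_1\geq1$, independent of $N$, such that $\lambda=C_1N$ and $\phi_\lambda=\phi(\cdot/\lambda)$ satisfy
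$$\|e^{2\pi il\Delta}(\phi_\lambda U_0)-\phi_\lambda U_l\|_2\le\tfrac14\|\phi_\lambda U_l\|_2,\qquad1\le l\le2N.$$
\end{lemma}

\begin{proof}
Since $|\zeta_{jk}|^2=(j+k)/N$, we have $U_l(x)=\alpha_l(x_1)\alpha_l(x_2)^{\rm T}$, where
$$\alpha_l(y)=N^{-1/2}\big(e^{iy\sqrt{j/N}}\,e^{-2\pi ilj/N}\big)_{j=1}^N.$$
For fixed $y$, any $N$ consecutive vectors $\alpha_l(y)$ form an orthonormal basis of $\mathbb C^N$. This gives (a).

By Plancherel's theorem,
$$\|e^{it\Delta}(e^{ix\cdot\zeta}\phi_\lambda)-e^{i(x\cdot\zeta-t|\zeta|^2)}\phi_\lambda\|_2\le|t|\big(2|\zeta|\,\|\nabla\phi_\lambda\|_2+\|\Delta\phi_\lambda\|_2\big).$$
For $|\zeta|\le2$ and $|t|\le4\pi N$, the right side is at most $C_\phi C_1^{-1}\|\phi_\lambda\|_2$. Summing the squares over the entries gives (b) when $C_1$ is large.
\end{proof}

\subsection{Divergence}
\begin{lemma}\label{lem:test}
Let $0\le s<s_n$. There is $C_0$ with the following property. For every $\eta>0$ there are $f\in C_c^\infty(\R^n)\otimes\M$ with $\|f\|_{H^s}\le\eta$, times $t_1,\dots,t_N\in(0,\eta)$, and $Y_1,\dots,Y_N\in L_\infty(B)\bar\otimes\M$ such that
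$$\sum_l\|Y_l\|_2^2=1,\qquad\sum_l\|e^{it_l\Delta}f-Y_l\|_2^2\le\frac1{16},$$
$$\sum_l\|Y_l\|_1\le C_0,\qquad\sum_lY_lY_l^*\le C_0,\qquad\sum_lY_l^*Y_l\le C_0.$$
\end{lemma}

\begin{proof}
For $n\ge2$, fix $\phi\in C_c^\infty(B)$ with $\|\phi\|_2=1$ and take $\lambda=C_1N$ as in Lemma \ref{lem:lenz}. Put
$$f(x)=\phi(x)U_0(\lambda x),\qquad Y_l(x)=\phi(x)U_l(\lambda x),\qquad t_l=2\pi l/\lambda^2.$$
The displayed properties follow from that lemma by dilation. Moreover $t_l\lesssim1/N$ and $\|f\|_{H^s}^2\lesssim N^{2s-1}$, so it suffices to take $N$ large.

For $n=1$ we use a travelling wave packet, as in \cite{DK}. Fix $\phi\in C_c^\infty(-1,0)$ with $\|\phi\|_2=1$, and put $\lambda=C_1N^2$ and
$$f(x)=e^{i\lambda x}\phi(Nx),\qquad Y_l(x)=e^{i(\lambda x-t_l\lambda^2)}\phi(Nx-l),\qquad t_l=\frac{l}{2\lambda N}.$$
The $Y_l$ have disjoint supports in $(0,1)$. By Galilean invariance, $\|e^{it_l\Delta}f-Y_l\|_2\le t_lN^{3/2}\|\phi''\|_2$, which is at most $\frac14N^{-1/2}$ when $C_1$ is large. Finally $\|f\|_{H^s}^2\lesssim N^{4s-1}$.
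\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carleson}{\rm (ii)}]
We choose numbers $c_i$ and data $f_i,N_i,t_{i,l},Y_{i,l}$ inductively. The numbers $M_j=\sup_t\|e^{it\Delta}f_j\|_\infty$ are finite. First take
$$c_i=i\Big(1+\sum_{j<i}c_jM_j\Big),$$
and then apply Lemma \ref{lem:test} with $\eta=2^{-i}c_i^{-1}(1+\sum_{j<i}N_j)^{-1/2}$. The series $f=\sum_ic_if_i$ converges in $H^s$.

Suppose that $\varphi(1_B-e)\le1/(32C_0)$, and put $Z_{i,l}=eY_{i,l}e$. Then
$$\sum_l\|Y_{i,l}-Z_{i,l}\|_2^2\le\sum_l\big(\|(1_B-e)Y_{i,l}\|_2^2+\|Y_{i,l}(1_B-e)\|_2^2\big)\le\frac1{16}.$$
Since $Y\mapsto eYe$ is an orthogonal projection in $L_2$, it follows that
$${\rm Re}\sum_l\langle e^{it_{i,l}\Delta}f_i,Z_{i,l}\rangle\ge\frac{15}{16}-\frac14\ge\frac12.$$
Now pair the whole of $e^{it_{i,l}\Delta}f$ with $Z_{i,l}$ and sum over $l$. The terms $c_jf_j$ with $j<i$ contribute at most $C_0\sum_{j<i}c_jM_j\le C_0c_i/i$. Those with $j>i$ contribute at most $N_i^{1/2}\sum_{j>i}c_j\|f_j\|_2\le1$. Therefore
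$$C_0\max_l\|e(e^{it_{i,l}\Delta}f)e\|_\infty\ge\frac{c_i}2-\frac{C_0c_i}i-1\longrightarrow\infty,$$
while $\max_lt_{i,l}\to0$.

Any projection can be decreased, at an arbitrarily small cost in trace, so that $efe$ becomes bounded. Hence b.a.u.\ convergence fails. So does \eqref{eq:local}, which would imply it.
\end{proof}

\section{Proof of Theorem \ref{thm:Lp}}\label{sec:Lp}

For $\sigma>0$, inequality \eqref{eq:global} is equivalent to its case $T=1$. Indeed, for $T\ge1$ a dilation turns that case into the same bound for the family $e^{it\Delta}(1-T\Delta)^{-\sigma}$, $|t|\le T$. Moreover,
$$(1-T\Delta)^\sigma(1-\Delta)^{-\sigma}=T^\sigma\big(1-(1-T^{-1})(1-\Delta)^{-1}\big)^\sigma$$
has norm $O(T^\sigma)$ on $L_p(\N)$, by the binomial series. The condition $\sigma\ge\sigma_p$ is necessary already for scalar functions and one time \cite{Mi}.

\subsection{A BMO-type estimate for one frequency}
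The following proposition is our counterpart of the estimate for averages over balls in \cite[Section 3.1]{FHW}. The symmetric placement of the weights in its proof is modelled on the $TT^*$ argument for Pisier's operator Hilbert space \cite{P}.

\begin{proposition}\label{prop:gain}
Let $p_n<p<\infty$. There is $\varepsilon>0$ with the following property. Let $R$ be a power of $2$, let $1\le2^\nu\le R$ with $\nu$ an integer, and let $\mathcal T\subset[-R,R]$. Let $a,b$ be positive compactly supported functions, constant on unit cubes, one of which is constant on the dyadic cubes of side $2^\nu$. If $g$ is of type $(a^{1/2},b^{1/2})$, then
$$\Big\|\sum_tT_t^*g_t\Big\|_q\lesssim R^{\sigma_p}2^{-\varepsilon\nu}\|a\|_q^{1/2}\|b\|_q^{1/2}.$$
\end{proposition}

\begin{proof}
\emph{Localization.} For a dyadic cube $P$ of side $R$, put $P^*=19P$ and $F_P=\sum_tT_t^*(1_Pg_t)$. For scalar functions with $|c_t|\le1$ we have $\|\int_Q\sum_tc_tv_tw_t\|_\infty\le1$, and hence
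$$\Big\|\int_Q\sum_tc_tg_t\Big\|_{L_q(\M)}\le\|a_Q\|_q^{1/2}\|b_Q\|_q^{1/2}.$$
The kernels of $T_t^*$, $|t|\le R$, decay rapidly at distances beyond $8R$. Young's inequality thus gives
$$\Big\|\sum_P1_{(P^*)^c}F_P\Big\|_q\lesssim R^{-1}\|a\|_q^{1/2}\|b\|_q^{1/2},$$
which is acceptable when $\varepsilon\le1$. The cubes $P^*$ have bounded overlap. By Cauchy--Schwarz in $P$, it remains to prove
\begin{equation}\label{eq:onecube}
\|1_{P^*}F_P\|_q\lesssim R^{\sigma_p}2^{-\varepsilon\nu}\|1_Pa\|_q^{1/2}\|1_Pb\|_q^{1/2}.
\end{equation}

\emph{Passage to the bimodule.} From now on all unit cubes lie in $P$, and $g$ stands for $1_Pg$. We may assume that every $a_Q$ and $b_Q$ is invertible: add a small constant, absorb the resulting contractions into $v$ and $w$, and let the constant tend to zero at the end. Put
$$\alpha=\sum_Qa_Q^q,\qquad\beta=\sum_Qb_Q^q,$$
and normalize so that $\tau(\alpha)=\tau(\beta)=1$. Let $\theta=2/p$ and $\gamma=(1-\theta)/4$. Since $1/q=2\gamma+1/2$ and $2n\gamma=\sigma_p$, H\"older's inequality gives
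\begin{equation}\label{eq:volume}
\|1_{P^*}F_P\|_q\le|P^*|^{2\gamma}\|\alpha^{-\gamma}F_P\beta^{-\gamma}\|_2\lesssim R^{\sigma_p}\|\alpha^{-\gamma}F_P\beta^{-\gamma}\|_2.
\end{equation}
For $0\le{\rm Re}\,z\le1$, define $g_t^z=A_Q^zv_tw_tB_Q^z$ on $Q$, where
$$A_Q^z=\alpha^{-(1-z)/4}a_Q^{q(2-z)/4},\qquad B_Q^z=b_Q^{q(2-z)/4}\beta^{-(1-z)/4}.$$
Then $g^\theta=\alpha^{-\gamma}g\beta^{-\gamma}$. Multiplication by $\alpha^{-\gamma}$ and $\beta^{-\gamma}$ commutes with $T_t^*$, so
$$\|\alpha^{-\gamma}F_P\beta^{-\gamma}\|_2^2=\sum_{m\ge0}\Phi_m(\theta),\qquad\text{where }\ \Phi_m(z)=K^m(g^z,g^{\bar z}).$$
Each $\Phi_m$ is bounded and analytic on the strip.

\emph{The $L_2$ side.} If ${\rm Re}\,z=1$, then $\sum_Q\|A_Q^z\|_4^4=\sum_Q\|B_Q^z\|_4^4=1$, and the same holds for $\bar z$. Lemma \ref{lem:Km} gives $|\Phi_m(z)|\lesssim2^{\kappa m}$.

\emph{The BMO side.} If ${\rm Re}\,z=0$, Lemma \ref{lem:form} gives
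$$|\Phi_m(z)|\le\sum_{Q,Q'}(K^m)^*(Q,Q')\,X(Q,Q')\,Y(Q,Q'),$$
where
$$X(Q,Q')=\|a_Q^{q/2}\alpha^{-(1-z)/2}a_{Q'}^{q/2}\|_2,\qquad Y(Q,Q')=\|b_{Q'}^{q/2}\beta^{-(1-z)/2}b_Q^{q/2}\|_2.$$
Here
$$\sum_{Q,Q'}X(Q,Q')^2=\tau\big(\alpha\,\alpha^{-(1-z)/2}\,\alpha\,\alpha^{-(1-\bar z)/2}\big)=\tau(\alpha)=1,$$
and likewise $\sum Y^2=1$.

Suppose that $a$ is the weight which is constant on cubes of side $2^\nu$; the other case is symmetric. Then $X(Q,Q')$ depends only on the two cubes of side $2^\nu$ containing $Q$ and $Q'$. Within such a pair of cubes, the proportion of pairs $(Q,Q')$ at distance at most $2^{m+1}$ is $O(\min\{1,2^{(m-\nu)n}\})$. Cauchy--Schwarz and \eqref{eq:Km} yield
$$|\Phi_m(z)|\le\Big(\sum_{Q,Q'}(K^m)^*(Q,Q')^2X(Q,Q')^2\Big)^{1/2}\lesssim2^{-n\max\{m,\nu\}/2}.$$

\emph{Interpolation.} By the three lines theorem,
$$|\Phi_m(\theta)|\lesssim2^{\theta\kappa m-(1-\theta)n\max\{m,\nu\}/2}.$$
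The condition $p>p_n$ says exactly that $\rho:=(1-\theta)n/2-\theta\kappa$ is positive. Hence $\sum_m|\Phi_m(\theta)|\lesssim2^{-\rho\nu}$. Together with \eqref{eq:volume}, this proves \eqref{eq:onecube} with $\varepsilon=\min\{1,\rho/2\}$.
\end{proof}

\subsection{$L_p$ boundedness at the endpoint}
We now prove Theorem \ref{thm:Lp}(i). It suffices to take $\sigma=\sigma_p$ and $T=1$. Put $f_k=4^{k\sigma}(1-\Delta)^{-\sigma}\Psi_kf$. Interpolation between $L_2$ and $L_\infty$ shows that
\begin{equation}\label{eq:LP}
\sum_{k\ge1}\|f_k\|_p^p\lesssim\|f\|_p^p.
\end{equation}
Let $g_t\ge0$ for $t\in\mathcal T\subset[-1,1]$, and let $h=\sum_tg_t$. By \eqref{eq:dual}, we must show that $\sum_{k\ge1}|I_k|\lesssim\|f\|_p\|h\|_q$, where
$$I_k=4^{-k\sigma}\sum_t\langle e^{it\Delta}\Psi_kf_k,g_t\rangle.$$

Choose $\delta>0$ with $r:=((1+\delta)2^{-\varepsilon})^{1/2}<1$, and take the functions $a_j$ of Lemma \ref{lem:major}. Add a small positive constant to $a_0$ on the unit cubes meeting the support of $h$; the conclusions of that lemma persist. For fixed $k$, put
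$$c_j=(1+\delta)^{k-j}a_j,\qquad W=\sum_{j=0}^kc_j.$$
Then $W$ is invertible on those cubes, $W\ge E_kh$, and
$$g_t=\sum_{j,j'=0}^kc_j^{1/2}\,\big(c_j^{1/2}W^{-1}g_t^{1/2}\big)\big(g_t^{1/2}W^{-1}c_{j'}^{1/2}\big)\,c_{j'}^{1/2}.$$
We have
$$c_j^{1/2}W^{-1}(E_kh)W^{-1}c_j^{1/2}\le c_j^{1/2}W^{-1}c_j^{1/2}\le1,$$
so the term with indices $(j,j')$ is of type $(c_j^{1/2},c_{j'}^{1/2})$ at scale $2^{-k}$.

Dilate by $2^k$ and apply Proposition \ref{prop:gain} with $R=4^k$ and $\nu=\max\{k-j,k-j'\}$. Since $2\nu\ge(k-j)+(k-j')$, we get
$$|I_k|\lesssim\|f_k\|_p\Big(\sum_{j=0}^kr^{k-j}\|a_j\|_q^{1/2}\Big)^2\lesssim\|f_k\|_p\sum_{j=0}^kr^{k-j}\|a_j\|_q.$$
The inequalities of H\"older and Young, together with \eqref{eq:LP} and Lemma \ref{lem:major}, now give
$$\sum_{k\ge1}|I_k|\lesssim\Big(\sum_k\|f_k\|_p^p\Big)^{1/p}\Big(\sum_j\|a_j\|_q^q\Big)^{1/q}\lesssim\|f\|_p\|h\|_q.\qed$$

\subsection{The range $1<p\le2$}\label{sec:smallp}
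Let $n\ge2$ and $R\ge1$. By Lemma \ref{lem:L2} and \eqref{eq:dual},
$$\Big\|\supn_{|t|\le R}T_tf\Big\|_2\lesssim R^{1/2}\|f\|_2.$$
By \eqref{eq:kernel} and \eqref{eq:dom}, the corresponding $L_1$ bound is $O(R^{n/2})$. Interpolation gives the $L_p$ bound $O(R^{\sigma_p+1/q})$. Rescaling with $R=4^k$ and summing over $k$ proves \eqref{eq:global} for $\sigma>\sigma_p+1/q$.

Conversely, suppose that \eqref{eq:global} holds for $T=1$ in a ${\rm II}_1$ factor. We may assume that $\sigma>0$. For $f$ with spectrum in a fixed ball, we then have
\begin{equation}\label{eq:bandlimited}
\Big\|\supn_{|t|\le4\pi N}e^{it\Delta}f\Big\|_p\lesssim N^\sigma\|f\|_p.
\end{equation}
Write $x=(x',x'')\in\R^2\times\R^{n-2}$. Fix nonzero Schwartz functions $\phi$ on $\R^2$ and $\chi$ on $\R^{n-2}$ with compact spectra; if $n=2$, let $\chi=1$. Using Lemma \ref{lem:lenz} in the variable $x'$, put
$$f=\phi_\lambda U_0\otimes\chi,\qquad Y_l=\phi_\lambda U_l\otimes e^{2\pi il\Delta}\chi\qquad(N<l\le2N).$$
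Then $\|f\|_p\simeq N^{1/p}$ and
$${\rm Re}\sum_l\langle e^{2\pi il\Delta}f,Y_l\rangle\ge\frac34\sum_l\|Y_l\|_2^2\simeq N^2.$$
Stationary phase bounds the scalar factor of $Y_l$ by
$$M(x)=CN^{-(n-2)/2}(1+|x|/N)^{-n-1}.$$
Factor $Y_l=(M^{-1/2}Y_l)(M^{1/2}U_l^*U_l)$. Lemma \ref{lem:lenz}(a), \eqref{eq:holder} and \eqref{eq:bandlimited} give
$$N^2\lesssim N^{\sigma}\|f\|_p\|M\|_q\simeq N^{\sigma+1/p+n/q-(n-2)/2}.$$
Letting $N\to\infty$, we obtain $\sigma\ge1/q+n(1/p-1/2)$. This completes the proof of Theorem \ref{thm:Lp}(ii). \qed

If $\chi$ is replaced by $\chi(\cdot/N)$, one may take $M=C(1+|x|/N)^{-n-1}$. The same computation then reads $N^n\lesssim N^{\sigma+(n-1)/p+n/q}$. Hence $\sigma\ge1/p$ is necessary for every $p$, which excludes $\sigma=\sigma_p$ when $2\le p<2+2/n$.

\section{Applications}\label{sec:appl}

\subsection{Transference}
Let $\alpha$ be a weak-$*$ continuous trace-preserving action of $\R^n$ on $\M$. On $L_2(\M)$, write $\alpha_y=\int e^{iy\cdot\xi}\,dE(\xi)$ and put $L=\int|\xi|^2\,dE(\xi)$.

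\begin{theorem}\label{thm:action}
For $p_n<p<\infty$, $T>0$ and $a\in L_p(\M)$,
$$\Big\|\supn_{|t|\le T}e^{itL}(1+L)^{-\sigma_p}a\Big\|_p\le C_{n,p}(1+T)^{\sigma_p}\|a\|_p.$$
\end{theorem}

\begin{proof}
We use Calder\'on's transference argument. By \eqref{eq:dual} and density, take $a\in L_p\cap L_2$ and finitely many positive $g_t\in L_q\cap L_2$. Fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the origin. Let $k_t$ be the Schwartz kernel with symbol $e^{it|\xi|^2}(1+|\xi|^2)^{-\sigma_p}\chi(\xi/N)$.

For a ball $B_R$ of radius $R$, put $F(x)=1_{B_R}(x)\alpha_x(a)$ and $G_t(x)=1_{B_R}(x)\alpha_x(g_t)$. Theorem \ref{thm:Lp}(i) gives
$$\frac1{|B_R|}\Big|\sum_t\langle k_t*F,G_t\rangle\Big|\lesssim(1+T)^{\sigma_p}\|a\|_p\Big\|\sum_tg_t\Big\|_q,$$
uniformly in $N$ and $R$. As $R\to\infty$, the left side tends to
$$\Big|\sum_t\int k_t(y)\,\tau\big(\alpha_{-y}(a)g_t\big)\,dy\Big|.$$
Letting $N\to\infty$ and using the spectral theorem finishes the proof.
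\end{proof}

\subsection{Quantum Euclidean space}
Let $\lambda_\Theta(\xi)$, $\xi\in\R^n$, be the generating unitaries of $\mathcal R_\Theta$. For the action $\alpha_y(\lambda_\Theta(\xi))=e^{2\pi iy\cdot\xi}\lambda_\Theta(\xi)$, we have $L=-\Delta_\Theta$. Theorem \ref{thm:action} applies, with a constant independent of $\Theta$. The same formula, with $\xi\in\mathbb Z^n$, covers quantum tori.

\subsection{Matrix algebra}
On $B(\ell_2)$, take $\alpha_y(e_{mk})=e^{i(m-k)y}e_{mk}$. For $4<p<\infty$, Theorem \ref{thm:action} gives
$$\Big\|\supn_{|t|\le T}\Big(\frac{e^{it|m-k|^2}a_{mk}}{(1+|m-k|^2)^{1/2-1/p}}\Big)_{m,k}\Big\|_{p}\lesssim(1+T)^{1/2-1/p}\|a\|_{p}.$$

\subsection{Group von Neumann algebra}
Let $G$ be a discrete group, let $\pi:G\to O(n)$ be a representation, and let $b:G\to\R^n$ satisfy $b(gh)=b(g)+\pi_gb(h)$. Through $\pi$, the group acts on $O(n)$ by left translations, which preserve Haar measure.

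Put $c_{y,g}(k)=e^{i\langle b(g),ky\rangle}$ for $k\in O(n)$. The cocycle law gives $c_{y,gh}=c_{y,g}\,(g\cdot c_{y,h})$. Therefore
$$\alpha_y(\phi\lambda(g))=\phi\,c_{y,g}\,\lambda(g),\qquad\phi\in L_\infty(O(n)),$$
defines a continuous trace-preserving action of $\R^n$ on $L_\infty(O(n))\rtimes G$. Since $|k^{-1}b(g)|=|b(g)|$, we have $L\lambda(g)=|b(g)|^2\lambda(g)$.

Testing \eqref{eq:dual} on the subalgebra $\mathcal L(G)$, we obtain the inequality of Theorem \ref{thm:action} on $L_p(\mathcal L(G))$ for the length $|b(g)|^2$. No amenability is required.

\end{document}
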